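# All Zero Curvature Representations of the Supersymmetric Two Boson Hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify, up to gauge equivalence, the zero curvature representations of the sTB-B and sTB hierarchies, for matrices of any size depending on derivatives of any order. They correspond to the finite dimensional modules of an explicit graded Lie algebra. The same holds for each nonlinear flow separately, and for every graded system of AKNS type. For sTB-B we also determine the irreducible representations and all superspace formulations. The algebra which carries the spectral parameter turns out to be the queer superalgebra $sq(2)$, while $osp(2|2)$ never occurs. In particular, the known $4\times4$ formulation is a reducible limit of an irreducible superspace Lax pair with two essential parameters, which we give in closed form.

## 1. Introduction:

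A supersymmetric integrable model is usually studied through one zero curvature condition, obtained from its scalar Lax operator. For the B-type supersymmetrization, which comes from matrix models [1], even this step is delicate. Brunelli and Das [2] introduced the sTB-B hierarchy and found for it a $2\times2$ formulation in superspace and a $4\times4$ formulation in components. In [3] they reconciled the two by a $4\times4$ formulation in superspace. They assigned its matrices to $osp(2|2)$ and left open how this algebra relates to the odd Hamiltonian structures of the model. They also proposed building larger representations by adjoining further superderivatives of the wave function. This raises the question of which zero curvature representations these models have at all.

At low order in derivatives, such questions are treated by the prolongation method [4], which has been applied to supersymmetric equations in [5]. For arbitrary order, the closest work known to us is that of Igonin and Manno [6] on bosonic equations. They classify the representations of the KdV, nonlinear Schrödinger and Landau–Lifshitz equations, in general up to central extensions or nilpotent ideals of the classifying algebra. Here we determine the classifying algebra exactly, in the graded case. This matters for sTB-B, because its central extension is what produces irreducible Lax pairs involving the fermions.

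Throughout, matrix entries and gauge transformations are formal power series in finitely many of the fields and their $x$-derivatives, with no explicit dependence on $x$ or the times. All polynomial Lax pairs are thus included. Brackets, modules and irreducibility are understood in the graded sense, over $\mathbb C$.

In section 2, we give the new superspace Lax pair. In section 3, we prove a classification theorem for graded systems of AKNS type. We apply it to sTB-B in section 4 and to sTB in section 5, and conclude in section 6.

## 2. A New Zero Curvature Condition for sTB-B:

Let $\phi_i=\psi_i+\theta J_i$ and $D=\partial_\theta+\theta\partial_x$. In this section $J_i$ stands for the superfield $(D\phi_i)$. The sTB-B equation [2] is

$$\partial_t\phi_0=(DF),\quad \partial_t\phi_1=(DG),\qquad F=2J_1+J_0^2-J_0',\quad G=2J_0J_1+J_1'. \tag{1}$$

It implies $U_t-V'+[U,V]=0$ for the traceless form of the usual two boson matrices,

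$$U=\begin{pmatrix}\frac{\lambda+J_0}2&-1\\ J_1&-\frac{\lambda+J_0}2\end{pmatrix},\qquad 
V=\begin{pmatrix}\frac{F-2J_1-\lambda^2}2&\lambda-J_0\\ G-(\lambda+J_0)J_1&-\frac{F-2J_1-\lambda^2}2\end{pmatrix}. \tag{2}$$

We introduce a second parameter $\zeta$ and two odd operators on $\mathbb C^{1|1}$,

$$\kappa=\begin{pmatrix}0&\zeta\\1&0\end{pmatrix},\quad \tau=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \kappa^2=\zeta,\quad\tau^2=0,\quad\kappa\tau+\tau\kappa=1 .$$

They anticommute with $D$ and with the fermions. On $\mathbb C^2\otimes\mathbb C^{1|1}$, define

$$\begin{aligned}\nabla_D&=D+\kappa U-\tau+\mu, &\mu&=-\tfrac14\zeta\,\phi_0J_0,\\
\nabla_t&=\partial_t-V-\kappa(DV)-\beta,\quad &\beta&=\zeta\left(G-\tfrac12\lambda F-\tfrac14\phi_0(DF)\right).\end{aligned}\tag{3}$$

Since $XY+YX=\operatorname{tr}(XY)$ for traceless $2\times2$ matrices, we obtain

$$[\nabla_D,\nabla_t]=-\kappa\,(U_t-V'+[U,V])-\big((D\beta)+\mu_t+\zeta\operatorname{tr}U(DV)\big). \tag{4}$$

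The three scalar terms cancel, because eqs. (1)–(3) give

$$\begin{aligned}\operatorname{tr}U(DV)&=\tfrac12(\lambda+J_0)(DF)-(DG),\\
\mu_t&=-\tfrac14\zeta\big(J_0(DF)+\phi_0F'\big),\\
(D\beta)&=\zeta\big((DG)-\tfrac12\lambda(DF)-\tfrac14J_0(DF)+\tfrac14\phi_0F'\big).\end{aligned}$$

Thus $\nabla_t$ commutes with $\nabla_D$, and hence with

$$\nabla_x=\nabla_D^2=\partial_x-U-\kappa(DU)+\zeta\left(\tfrac14\lambda^2+\tfrac12\lambda J_0-J_1+\tfrac14\phi_0\phi_0'\right). \tag{5}$$

Setting $\theta=0$ gives a zero curvature condition in components. At $\zeta=0$ it is the block triangular one of [2,3], with the traces of the blocks removed. We will show in section 4 that it is irreducible for $\zeta\neq0$, and that neither parameter can be gauged away.

## 3. Representations of Arbitrary Dimension and Order:

Let $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ be a finite dimensional matrix Lie superalgebra, decomposed by the eigenvalues of $\operatorname{ad}H$ for an even element $H$. Assume $\mathfrak g_0=[\mathfrak g_1,\mathfrak g_{-1}]$. Put

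$$\mathcal G=\mathfrak g[\lambda^{\pm1}],\quad \mathfrak k=\mathfrak g_0[\lambda^{\pm1}],\quad \mathfrak m_\pm=\mathfrak g_{\pm1}[\lambda^{\pm1}],\quad\mathfrak m=\mathfrak m_+\oplus\mathfrak m_-,\quad \Lambda_n=(-\lambda)^nH .$$

Degree will mean degree in $\lambda$. The map $T=\operatorname{ad}\Lambda_1$ is a bijection of $\mathfrak m_\pm$ which raises the degree by one. On $\mathfrak m_\pm$ we have

$$\operatorname{ad}\Lambda_n=T^n\quad(n\text{ odd}),\qquad \operatorname{ad}\Lambda_n=\pm T^n\quad(n\text{ even}). \tag{6}$$

We describe the associated hierarchy [7] by the coset construction of Feigin and Frenkel [8]. The algebra $\mathcal G$ acts on the group of series $g=1+g_1\lambda^{-1}+\dots\in\exp(\lambda^{-1}\mathfrak g[[\lambda^{-1}]])$ by the vector fields

$$X\cdot g=(gXg^{-1})_{<0}\;g . \tag{7}$$

Fix a base point $g^0=\exp(\lambda^{-1}e)$, with $e\in\mathfrak g_1$ even. Its isotropy algebra is $\mathfrak p=(g^0)^{-1}\mathfrak g[\lambda]g^0$, and $\mathcal G=\mathfrak p\oplus\mathcal G_{<0}$. Let $O_m$ be the ring of formal power series at $g^0$ in the coordinates of $g$ modulo $\lambda^{-m}$, and let $O=\bigcup O_m$. Note that $\mathcal G_{\le-m}$ annihilates $O_m$. The flow $\partial_n$ is the action of $\Lambda_n$, with $\partial_1=\partial_x$.

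Next, choose a subalgebra $\mathfrak h$ such that

$$\mathfrak k_{\le-m}\subset\mathfrak h\subset\mathfrak k_{\le0}\ \text{ for large }m,\qquad \mathfrak h\cap\mathfrak p=0, \tag{8}$$

and let $R\subset O$ be the ring annihilated by $\mathfrak h$. The flows preserve $R$, which will be the ring of local expressions in the fields.

For large $m$, the algebra $\mathfrak h/\mathfrak k_{\le-m}$ acts on $O_m$ by vector fields which are independent at $g^0$. Indeed, $\mathfrak p\cap\mathcal G_{\le0}\subset\mathcal G_{\ge-2}$. So if an element of $\mathfrak h$ lies in $\mathfrak p+\mathcal G_{\le -m}$, its part of degree above $-m$ lies in $\mathfrak h\cap\mathfrak p=0$.

Let $S$ be any set of positive integers containing $1$ and at least one other element. A *zero curvature representation* is a family of commuting even operators $\nabla_n=\partial_n-\mathcal A_n$, $n\in S$, with $\mathcal A_n$ graded matrices over $R$. It is *irreducible* if no gauge transformation makes it block triangular.

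The algebra $\mathcal G$ is perfect, so it has a universal central extension $\widehat{\mathcal G}$ [9], which inherits the degree. Let $Z$ be the kernel of the extension, and let a hat denote the full inverse image of a subalgebra. Define

$$\mathfrak b=\mathfrak h\oplus\operatorname{span}\{\Lambda_n:n\in S\},\qquad 
\mathfrak L=(\widehat{\mathfrak p}\oplus\widehat{\mathfrak b})/\{(z,z):z\in Z\}. \tag{9}$$

Call an $\mathfrak L$-module *admissible* if it is finite dimensional and is annihilated by $\widehat{\mathfrak k}_{\le-m}\subset\widehat{\mathfrak b}$ for large $m$.

**Theorem 1.** *The category of zero curvature representations is equivalent to the category of admissible $\mathfrak L$-modules. In particular, gauge classes of representations of a given graded size correspond bijectively to isomorphism classes of admissible modules of that dimension.*

The proof consists in extending a given flat connection from the flows to all of $\widehat{\mathcal G}$.

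*Step 1: lifting $\mathfrak m$.* Let $M$ be the module of columns over $O$ on which the $\nabla_n$ act. A *lift* of $X\in\mathcal G$ is an element $X+\omega$ of $\mathcal G\ltimes\operatorname{Mat}(O)$, acting on $M$. It is *plain* if $\omega=0$.

Fix $m>0$ such that $\mathcal A_1$ has entries in $O_m$ and $\mathfrak k_{\le-m}\subset\mathfrak h$. For $a\in\mathfrak m_{\le-m}$, the plain lifts satisfy $[\nabla_1,a]=Ta$. Hence, for any $a\in\mathfrak m$,

$$s(a)=(\operatorname{ad}\nabla_1)^k\,(T^{-k}a) \tag{10}$$

is independent of $k$ for large $k$. It is a lift of $a$, it is plain for $\deg a\le-m$, and $s(Ta)=[\nabla_1,s(a)]$.

We will use the following uniqueness property.

(U) If a linear map $f:\mathfrak m\to\operatorname{Mat}(O)$ vanishes in low degree and satisfies $f(Ta)=[\nabla_1,f(a)]$, then $f=0$.

This holds because $f(a)=(\operatorname{ad}\nabla_1)^kf(T^{-k}a)$ for every $k$.

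*Step 2: proper lifts.* Call a lift $K$ of $k\in\mathfrak k$ *proper* if $[K,s(a)]=s([k,a])$ for all $a\in\mathfrak m$. The proper lifts form a Lie superalgebra containing $\nabla_1$. We claim that

$$K\text{ is proper}\iff[\nabla_1,K]\text{ is proper}. \tag{11}$$

One direction is clear. For the other, $[\nabla_1,K]$ is a lift of zero, so if it is proper it commutes with $s(\mathfrak m)$. Then (U) applies to $f(a)=[K,s(a)]-s([k,a])$.

In particular, all the $\nabla_n$ and the plain lifts of $\mathfrak h$ are proper, since they commute with $\nabla_1$.

*Step 3: every $[s(a),s(b)]$ is proper.* We first show that

$$[s(a),s(b)]\text{ is plain if }\deg a+\deg b\le-2m. \tag{12}$$

This is clear when both degrees are at most $-m$. By symmetry, it remains to use induction on $\deg a\ge-m$, through

$$[s(Ta),s(b)]=[\nabla_1,[s(a),s(b)]]-[s(a),s(Tb)].$$

By the induction hypothesis, the last term is plain. The first term on the right vanishes, because $[s(a),s(b)]$ is the plain lift of an element of $\mathfrak h$. This proves (12).

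Now let $P(a,b)$ be the class of $[s(a),s(b)]$ in the space of lifts of elements of $\mathfrak k$, modulo proper lifts. Each $\operatorname{ad}\nabla_n$ acts on this quotient, and $\operatorname{ad}\nabla_1$ is injective there by (11). We have

$$\operatorname{ad}\nabla_n\,P(a,b)=P([\Lambda_n,a],b)+P(a,[\Lambda_n,b]). \tag{13}$$

Suppose $P\neq0$. By (12), there is a least total degree $\ell$ in which $P$ is nonzero. Put $P_1=\operatorname{ad}\nabla_1\,P$. Eq. (13) with $n=1$ gives

$$P(Ta,b)=-P(a,Tb),\quad P_1(Ta,b)=-P_1(a,Tb)\qquad(\deg a+\deg b=\ell-1), \tag{14}$$

the second relation being $\operatorname{ad}\nabla_1$ applied to the first.

Take $n\in S$ with $n>1$, and let each of $a,b$ lie in $\mathfrak m_+$ or $\mathfrak m_-$. By (6) and (13), in total degree below $\ell$,

$$P(T^na,b)+\epsilon\,P(a,T^nb)=0, \tag{15}$$

where the sign $\epsilon$ depends only on $n$ and on the two subspaces.

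If $\epsilon=(-1)^n$, take total degree $\ell-n$. Then (14) turns (15) into $2P(T^na,b)=0$.

If $\epsilon=(-1)^{n-1}$, take total degree $\ell+1-n$. The left side of (15) is then the telescoping sum

$$\sum_{i=0}^{n-1}(-1)^iP_1(T^{n-1-i}a,T^ib)=n\,P_1(T^{n-1}a,b),$$

and injectivity gives $P(T^{n-1}a,b)=0$.

Since $T$ is bijective, $P$ vanishes in degree $\ell$ in both cases. This is a contradiction.

*Step 4: the central extension.* By step 3, $s(\mathfrak m)+[s(\mathfrak m),s(\mathfrak m)]$ is a Lie superalgebra mapping onto $\mathcal G$. The kernel consists of proper lifts of zero, so it is central. Universality gives a homomorphism $\rho$ from $\widehat{\mathcal G}$ to this algebra, over $\mathcal G$.

Identify $\mathfrak m_\pm$ with the $\pm1$ eigenspaces of $\operatorname{ad}H$ in $\widehat{\mathcal G}$. Bracketing with the proper lift $\rho(H)$ shows that $\rho=s$ on $\mathfrak m$. As $\widehat{\mathcal G}$ is perfect, it equals $\mathfrak m+[\mathfrak m,\mathfrak m]$. Thus, by (12), $\rho$ is plain on $\widehat{\mathcal G}_{\le-2m}$.

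*Step 5: passing to the fibre.* Consider free $O$-modules of finite rank on which $\widehat{\mathcal G}$ acts by lifts that are plain in low degree. Evaluation at $g^0$ sends such an $M$ to a finite dimensional $\widehat{\mathfrak p}$-module $W$, on which $Z$ vanishes in low degree. This functor is an equivalence, by the usual coinduction argument [10], which we recall.

Given $W$, let $M_m$ be the part of $\operatorname{Hom}_{U(\widehat{\mathfrak p})}(U(\widehat{\mathcal G}),W)$ annihilated by $\widehat{\mathcal G}_{\le-m}$. For the trivial module this is $O_m$. For general $W$ and large $m$, the Poincaré–Birkhoff–Witt theorem shows that $M_m$ is free over $O_m$ with fibre $W$. If $W$ is the fibre of $M$, then $v\mapsto\big(u\mapsto(\rho(u)v)(g^0)\big)$ maps $M$ to $\bigcup M_m$. This map is $O$-linear, equivariant, and the identity on fibres. It is an isomorphism because $O$ is a local ring.

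*Step 6: the correspondence.* Let $\nu$ be the action of $\mathfrak b$ on $M$ by the $\nabla_n$ and the plain lifts of $\mathfrak h$. On $\widehat{\mathfrak b}$ put

$$\sigma=\nu-\rho. \tag{16}$$

Each $\sigma(X)$ is a proper lift of zero, so it is $O$-linear and commutes with $\rho(\widehat{\mathcal G})$. Since $\nu$ and $\rho$ are representations, so is $\sigma$. It equals $-\rho$ on $Z$ and vanishes in low degree. Hence $(\rho,\sigma)$ makes $W$ an admissible $\mathfrak L$-module.

Conversely, an admissible module gives, by step 5, a module $M$ with commuting actions $\rho$ and $\sigma$. Then $\nu=\rho+\sigma$ is an action of $\mathfrak b$. For large $m$, it makes $\mathfrak h/\mathfrak k_{\le-m}$ act on $M_m$, over vector fields independent at $g^0$. By the formal Frobenius theorem, $M_m$ has a basis annihilated by $\nu(\mathfrak h)$. In this basis $\nu(\Lambda_n)=\partial_n-\mathcal A_n$, and the entries of $\mathcal A_n$ lie in $R$ because $[\mathfrak h,\Lambda_n]=0$.

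By (U), formula (10) recovers $\rho$ from this connection, so the two constructions are inverse. Finally, a matrix over $R$ which intertwines two connections also intertwines the lifts (10), and hence $\rho$ and $\sigma$. In the other direction, a map of $\mathfrak L$-modules intertwines $\nu$. This proves Theorem 1. ∎

For the applications we need the flows in coordinates. Eq. (7) gives

$$g_k'=[H,g_{k+1}]+[g_1,H]g_k .$$

Let $q$ and $r$ be the parts of $g_1$ in $\mathfrak g_1$ and $\mathfrak g_{-1}$. By this triangular recursion, the $q^{(j)},r^{(j)}$ with $j\le m-2$, together with the $\mathfrak g_0$ parts of $\log g$ modulo $\lambda^{-m}$, are coordinates for $O_m$. When $H$ is the block matrix $\operatorname{diag}(1,0)$ up to a scalar, the flow $\partial_t=\partial_2$ takes the familiar AKNS form

$$g_1=\begin{pmatrix}y&q\\r&*\end{pmatrix},\qquad 
\begin{aligned}q_t&=-q''-2qrq,& y'&=-qr,\\ r_t&=r''+2rqr,& y_t&=q'r-qr'.\end{aligned} \tag{17}$$

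## 4. Classification for sTB-B:

Take $\mathfrak g=sl(2)\otimes\mathbb C[\xi]$, with $\xi$ odd and $\xi^2=0$. Let $H=\operatorname{diag}(\frac12,-\frac12)$, and let the base point have $q=1$, $r=0$. Define $\psi_0$ and $\psi_1$ as the coefficients of $\xi$ in $-\log q$ and $-y$. The bosonic fields are then defined by

$$-q'/q=J_0+\xi\psi_0',\qquad qr=J_1+\xi\psi_1'. \tag{18}$$

By (17), $(-\log q)_t$ and $(-y)_t$ equal $F$ and $G$ evaluated on (18). This is eq. (1) in components. The same standard substitution relates the higher AKNS and two boson flows (see [2]), so the $\partial_n$ are the sTB-B flows, up to normalization of the times.

The four fields are annihilated by

$$\mathfrak h=\operatorname{span}\{\lambda^jH\ (j\le0),\ \ \xi\lambda^jH\ (j\le-2)\}.$$

This satisfies (8), since $H$ moves $q$ at the base point. The invariants of $\mathfrak h$ in $O_m$ form a power series ring in $2m-3$ even and $2m-1$ odd variables. The functions

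$$J_0^{(j)}\ (j\le m-3),\qquad J_1^{(j)},\ \psi_0^{(j)}\ (j\le m-2),\qquad \psi_1^{(j)}\ (j\le m-1)$$

are exactly this many. They lie in $O_m$, vanish at $g^0$, and have independent differentials there. Thus $R$ is precisely the ring of local expressions for sTB-B.

We compute $\widehat{\mathcal G}$ by the method of [11]. Any central extension splits as an $sl(2)$-module, so its bracket has the form

$$[Xa,Yb]=[X,Y]ab+\operatorname{tr}(XY)\,\gamma(a,b),\qquad X,Y\in sl(2),\quad a,b\in\mathbb C[\lambda^{\pm1},\xi].$$

Here $\gamma$ is graded antisymmetric, and the Jacobi identity reads

$$\gamma(ab,f)=\gamma(a,bf)+(-1)^{|a||b|}\gamma(b,af).$$

This forces $\gamma(\lambda^i,b)=i\gamma(\lambda,\lambda^{i-1}b)$ and $\gamma(\xi\lambda^i,\xi\lambda^j)=\gamma(\xi,\xi\lambda^{i+j})$. Together with antisymmetry, we get

$$\gamma(\lambda^i,\lambda^j)=i\delta_{i+j,0}\,c,\qquad\gamma(\lambda^i,\xi\lambda^j)=i\,w_{i+j},\qquad\gamma(\xi\lambda^i,\xi\lambda^j)=z_{i+j}. \tag{19}$$

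These formulas satisfy the identity for arbitrary $c,w_k,z_k$. Hence $Z$ has a basis consisting of the even elements $c,z_k$ and the odd elements $w_k$, $k\in\mathbb Z$.

Conjugation by $g^0$ identifies $\widehat{\mathfrak p}$ with $sl(2)[\lambda,\xi]\oplus Z$. The algebra $\mathfrak L$ is obtained by adjoining the generators $h_i=\lambda^iH$ ($i\le0$ or $i\in S$) and $\eta_j=\xi\lambda^jH$ ($j\le-2$) of $\widehat{\mathfrak b}$. They commute with $\widehat{\mathfrak p}$ and satisfy

$$[h_i,h_j]=-\tfrac i2\delta_{i+j,0}\,c,\qquad[h_i,\eta_j]=-\tfrac i2w_{i+j},\qquad[\eta_i,\eta_j]=-\tfrac12z_{i+j}. \tag{20}$$

Admissibility means that $h_j,\eta_j,w_j,z_j$ act as zero for $j\ll0$.

If $S$ is infinite, taking $i\in S$ large in (20) shows that $c$ and all the $w_k$ act as zero. What remains of $\mathfrak L$ is

$$sq(2)[\lambda]\ \oplus\ \operatorname{span}\{\eta_j\ (j\le-2),\ z_k\ (k\le-4)\}\ \oplus\ \operatorname{span}\{h_i,z_{-1},z_{-2},z_{-3}\}. \tag{21}$$

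Here $sq(2)$ is the queer superalgebra $sl(2)\oplus\xi\,sl(2)\oplus\mathbb Cz$, with $[\xi X,\xi Y]=\operatorname{tr}(XY)z$. The last summand is abelian.

Now let $S$ be arbitrary and let $W$ be irreducible. The odd central elements square to zero, so they act as zero. The even ones act as scalars. Since $c$ is proportional to $[h_1,h_{-1}]$, it is traceless and so vanishes. The $h_i$ are therefore scalars as well.

Write $\chi(\lambda^k)$ for the value of $z_k$. The bracket is now a symmetric scalar form on $\xi\,sl(2)[\lambda]\oplus\operatorname{span}\{\eta_j\}$. Its radical acts by an ideal of anticommuting operators of square zero. Their common kernel is a nonzero submodule, so the radical acts as zero. The quotient $N_\chi$ by the radical embeds in $\operatorname{End}W$ and is finite dimensional. Given admissibility, finiteness of $\dim N_\chi$ means exactly that $\chi$ annihilates a nonzero ideal of $\mathbb C[\lambda]$.

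We next decouple the fermions in the standard way (compare [12]). The algebra $sl(2)[\lambda]$ acts orthogonally on $N_\chi$, and this action is implemented by quadratic elements of the Clifford algebra of $N_\chi$. Subtracting these leaves an action of $sl(2)[\lambda]$ which commutes with the Clifford algebra. Irreducible finite dimensional $sl(2)[\lambda]$-modules are tensor products of evaluation modules at distinct points [13]. Therefore

$$W=\Sigma_\chi\otimes E_{j_1}(\lambda_1)\otimes\dots\otimes E_{j_p}(\lambda_p),\qquad\dim\Sigma_\chi=2^{\lceil(\dim N_\chi)/2\rceil}. \tag{22}$$

Here $\Sigma_\chi$ is the irreducible graded Clifford module, and $E_j(\lambda_a)$ is the spin $j>0$ module evaluated at $\lambda_a$. Reading the construction backwards, all such data define an irreducible admissible module. We have proved the following.

**Theorem 2.** *The zero curvature representations of the sTB-B flows in $S$ are classified by the admissible modules of the algebra (19)–(20). For the full hierarchy, they are classified by the admissible modules of (21). The irreducible ones are given by (22). Up to an overall change of parity, they are labelled by:*

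- *a functional $\chi$ on $\mathbb C[\lambda^{\pm1}]$ which annihilates $\lambda^k$ for $k\ll0$ and a nonzero ideal of $\mathbb C[\lambda]$;*
- *finitely many distinct points $\lambda_a$ with spins $j_a>0$;*
- *scalars $h_i$, vanishing for $i\ll0$.*

*In particular, every irreducible Lax pair of eq. (1) extends to the whole hierarchy.*

Let us turn to superspace. We identify a superfield expression with its value at $\theta=0$, so that $D$ acts on $R$ by $\psi_i\mapsto J_i$, $J_i\mapsto\psi_i'$. A *superspace formulation* is a zero curvature representation together with an odd operator $\nabla_D=D-\mathcal A$ which squares to $\nabla_1$ and commutes with all the $\nabla_n$.

The derivation $\partial_\xi$ preserves $\mathfrak p$, so it acts on $O$. It also lifts uniquely to $\widehat{\mathcal G}$. The element $Q=\partial_\xi+\xi\Lambda_1$ commutes with the flows, normalizes $\mathfrak h$, and squares to $\Lambda_1$. Its first term sends $J_i$ to $\pm\psi_i'$ and annihilates $\psi_i$. Its second term sends $\psi_i$ to $\pm J_i$ and annihilates $J_i$. The two signs agree because $Q^2=\partial_x$. Thus $Q=\pm D$ on $R$, and we put $\nabla_Q=\pm\nabla_D$.

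By (U), $[\nabla_Q,s(a)]=s([Q,a])$, and hence $[\nabla_Q,\rho(X)]=\rho([Q,X])$ on all of $\widehat{\mathcal G}$. The operator $d=\nabla_Q-\rho(\xi\Lambda_1)$ lies over $\partial_\xi$, which fixes the base point. So $d$ acts on $W$. Using (16) and $\nabla_Q^2=\nabla_1$, we find

$$\begin{gathered}[d,\rho(X)]=\rho(\partial_\xi X)\quad(X\in\widehat{\mathfrak p}),\qquad[d,\sigma(X)]=\sigma([Q,X])\quad(X\in\widehat{\mathfrak b}),\\ d^2=\sigma(\Lambda_1)-\tfrac12\rho([\xi\Lambda_1,\xi\Lambda_1])=-h_1-\tfrac14z_2 .\end{gathered} \tag{23}$$

Conversely, suppose an odd operator $d$ on $W$ satisfies (23). The first relation extends it by coinduction to $M$, where that relation then holds for all $X\in\widehat{\mathcal G}$. The other two relations equate $O$-linear operators commuting with $\rho$, so they hold on $M$ by step 5. Then $\nabla_Q=d+\rho(\xi\Lambda_1)$ squares to $\nabla_1$ and satisfies $[\nabla_Q,\nu(X)]=\nu([Q,X])$. It therefore commutes with the $\nabla_n$ and preserves the invariants of $\nu(\mathfrak h)$. This proves the following.

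**Theorem 3.** *The superspace formulations of sTB-B are classified by the admissible $\mathfrak L$-modules equipped with an odd operator $d$ satisfying (23). Reduction to components amounts to forgetting $d$.*

We can now locate the pair of section 2. Write $\lambda_0$ for the value of its spectral parameter, and put

$$\pi(X\lambda^k)=\lambda_0^kX,\qquad\pi(\xi X\lambda^k)=\lambda_0^k\kappa X .$$

This is a representation of $\mathfrak g[\lambda]$ modulo scalars. By (7), the operators $Y+\pi\big((gYg^{-1})_{\ge0}\big)$, $Y\in\mathcal G$, represent $\mathcal G$ modulo scalar functions. After the gauge transformation $q^H$, the operator for $\Lambda_1$ becomes (5) modulo scalars, by (18).

Property (U) also holds modulo scalars, so these operators agree with $\rho$ modulo scalars. On the fibre, no scalars can in fact be added to $\pi$, because $sl(2)[\lambda]$ is perfect and the other generators are odd. Hence $sl(2)[\lambda,\xi]$ acts by $\pi$, and

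$$z_k=\zeta\lambda_0^k\qquad(k\ge0). \tag{24}$$

For $\zeta\ne0$, the $\kappa X$ generate a Clifford algebra on three generators, for which $\mathbb C^{2|2}$ is irreducible. The pair (3) is then irreducible, even in components, and (24) shows that $\lambda_0$ and $\zeta$ are both gauge invariants. The formulation of [2,3] is the reducible member $\zeta=0$.

This also bears on the question left open in [3]. By (19) and (20), the bracket of any two odd elements of $\mathfrak L$ is central. So the image of $\mathfrak L$, which is the gauge invariant algebra of a Lax pair, never contains $osp(1|2)$, let alone $osp(2|2)$. For the traceless $\zeta=0$ pair, the spectral part acts through $sl(2)\otimes\mathbb C[\xi]$. This algebra has the nondegenerate invariant form $\int d\xi\operatorname{tr}(XY)$, which is odd, as are the Hamiltonian structures of [2].

## 5. Classification for sTB:

In components, the sTB equation [14] reads

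$$\begin{aligned}\partial_tJ_0&=(2J_1+J_0^2-J_0')',&\partial_t\psi_0&=2\psi_1'+2J_0\psi_0'-\psi_0'',\\
\partial_tJ_1&=(J_1'+2J_0J_1+2\psi_0'\psi_1)',\quad&\partial_t\psi_1&=(\psi_1'+2J_0\psi_1)'.\end{aligned} \tag{25}$$

Its hierarchy is known to be related to the $sl(2|1)$ AKNS hierarchy [15]. We need the precise form of this relation.

Let $\mathfrak g=sl(2|1)$ act on $\mathbb C^{1|1}\oplus\mathbb C$, with $H=\operatorname{diag}(1,1,0)$. Label the even and odd directions of $\mathbb C^{1|1}$ by $0$ and $1$. Take the base point $q=(1,0)^T$, $r=0$, and set

$$J_0=-q_0'/q_0,\qquad J_1=rq,\qquad\psi_0=y_{01}-u,\qquad\psi_1=-q_0r_1, \tag{26}$$

where $u=q_1/q_0$. Eq. (17) gives the equation for $J_0$ at once, together with

$$u_t=-u''+2J_0u',\qquad y_{01}'=\psi_1,\qquad\partial_ty_{01}=\psi_1'+2J_0\psi_1,\qquad\partial_tJ_1=(J_1'-2rq')'.$$

Since $rq'=-J_0J_1-\psi_0'\psi_1$, all of (25) follows.

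By (7), an element $X\in\mathfrak g_0$ changes $g_1$ by $[g_1,X]$, while $\lambda^{-1}X$ changes it by $X$. The fields (26) are therefore annihilated by the subalgebra

$$\mathfrak h=\operatorname{span}\{H,\ E_{10}-\lambda^{-1}E_{01},\ \lambda^{-1}E_{10}\}\oplus\lambda^{-1}\mathfrak g_0^{\rm even}\oplus\mathfrak k_{\le-2}, \tag{27}$$

where the $E_{ij}$ are matrix units. The first two generators move $q_0$ and $q_1$ at the base point, so (8) holds.

The invariants of $\mathfrak h$ in $O_m$ have $2m-3$ even and $2m-2$ odd coordinates. These may be taken to be $J_0^{(j)}$ with $j\le m-3$ and $J_1^{(j)},\psi_0^{(j)},\psi_1^{(j)}$ with $j\le m-2$, since their differentials at $g^0$ are independent. Thus $R$ is the ring of local expressions for sTB.

The universal central extension of $sl(2|1)[\lambda^{\pm1}]$ is the affine superalgebra, with a single central element $c$ [16]. Its cocycle vanishes on $sl(2|1)[\lambda]$, so this algebra splits off from $\mathfrak L$. For $X=\operatorname{diag}(1,0,-1)$ we have $[\Lambda_n,\lambda^{-n}X]=\pm nc$. Hence $c$ acts as zero on admissible modules when $S$ is infinite. Theorem 1 now gives the following.

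**Theorem 4.** *The zero curvature representations of the sTB flows in $S$ are classified by the admissible modules of $sl(2|1)[\lambda]\oplus\widehat{\mathfrak b}$, with $\mathfrak h$ as in (27). For the full hierarchy, this algebra reduces to*

$$sl(2|1)[\lambda]\oplus\mathfrak h\oplus\operatorname{span}\{\Lambda_n:n\ge1\}.$$

Here $osp(2|2)\cong sl(2|1)$ does occur, accompanied by the solvable, non-abelian algebra $\mathfrak h$.

We can also place the $4\times4$ representation of sTB given in [3]. Its fourth wave function is a linear combination of the first three, and its fourth rows are the derivatives of this relation. Subtracting that combination is a gauge transformation, which splits the representation into the fundamental one and a trivial one.

## 6. Conclusion:

We have shown that a zero curvature representation of a graded system of AKNS type extends to the universal central extension of the loop algebra, and is then fixed by a finite dimensional module. For sTB-B this gives all formulations, in components and in superspace, together with a complete list of the irreducible component ones. The list includes the explicit two parameter pair (3), of which the formulation of [3] is a limit. For sTB it gives all component formulations.

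We have not treated matrices which depend explicitly on $x$ or the times, or which are singular at vanishing fields. The sKdV hierarchy, which requires a twisted loop algebra, is also outside Theorem 1 as stated.
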